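\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Pf{\mathcal P_{fin}}
\def\halg{h_{alg}}
\def\eps{\varepsilon}

\title{The Addition Theorem for amenable monoid actions\\ on non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the algebraic entropy of actions of cancellative right amenable monoids from abelian groups to arbitrary groups. We prove the Addition Theorem for all actions on virtually nilpotent groups, and for actions by automorphisms on FC-hypercentral groups. For the classical entropy of one endomorphism, we prove it for all FC-hypercentral groups.

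Conversely, a solvable variety of groups satisfies the Addition Theorem only if it is nilpotent. We also disprove the conjecture that the Addition Theorem holds for endomorphisms of locally finite groups: each of its two inequalities fails for an automorphism of a metabelian group of exponent $6$.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: {\sl Primary 20F69, 37B40; Secondary 20E10, 20F24, 20F50, 43A07.}

\noindent Keywords: {\sl algebraic entropy, Addition Theorem, amenable monoid, FC-hypercentral group, locally finite group, variety of groups.}

\section{Introduction}

The algebraic entropy of an endomorphism of an abelian group goes back to Adler, Konheim and McAndrew \cite{AKM}. Its main structural property is additivity on short exact sequences, known as the Addition Theorem. This was proved for torsion abelian groups in \cite{DGSZ} and for all abelian groups in \cite{DGB}. Later work has enlarged either the acting object or the group acted upon.

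In the first direction, Dikranjan, Fornasiero and Giordano Bruno \cite[Theorem 1.1]{DFG} proved the Addition Theorem for actions of cancellative right amenable monoids on torsion abelian groups. The torsion hypothesis was removed for locally monotileable monoids in \cite{DFGS}. It was removed in general by Dikranjan, Giordano Bruno and Virili \cite{DGV}, who used Pontryagin duality and extended the topological addition formula of Li \cite{Li}. Bai and Liang \cite{BL} recently gave an algebraic proof for amenable groups. All of these results on algebraic entropy concern actions on abelian groups.

In the second direction, the entropy $h(\phi)$ of an endomorphism $\phi$ of an arbitrary group was defined in \cite{DGBs}. Giordano Bruno and Spiga \cite{GBSp} observed that additivity fails for the identity map of the lamplighter group. That example depends on exponential word growth, and it was conjectured that \emph{the Addition Theorem holds for every locally finite group} (see \cite{GBSp,GBST} and \cite[\S1]{GBSa}). Giordano Bruno and Salizzoni \cite{GBSa} confirmed this for a class containing the torsion FC-groups and the locally finite quasihamiltonian groups. Shlossberg \cite{Sh} recently proved the Addition Theorem for endomorphisms of nilpotent groups and for automorphisms of $\omega$-hypercentral groups.

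\medskip
Here we combine the two directions. Let $S\overset{\alpha}{\curvearrowright}G$ be a left action of a cancellative right amenable monoid on a group, by endomorphisms. The trajectory of a finite subset of $G$ now depends on the order of its factors. In \S\ref{s:ent} we define $\halg(\alpha)$ by taking the order that gives the smallest trajectory. For abelian $G$ this is the entropy of \cite{DFG}. For an $\alpha$-invariant normal subgroup $N$ of $G$, the formula in question is
\begin{equation}\label{AT}
\halg(\alpha)=\halg(\alpha_N)+\halg(\alpha_{G/N}),
\end{equation}
where $\alpha_N$ and $\alpha_{G/N}$ are the induced actions. The following result is proved in \S\ref{s:AT}.

\begin{theorem}[Addition Theorem]\label{main}
Let $G$ be a group and $N$ a normal subgroup of $G$.
\begin{enumerate}[(a)]
\item If $G$ is virtually nilpotent, then \eqref{AT} holds for every action $\alpha$ of a cancellative right amenable monoid on $G$ leaving $N$ invariant.
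\item If $N$ lies in the FC-hypercenter of $G$, then \eqref{AT} holds for every such action by surjective endomorphisms, in particular for actions of amenable groups.
\item If $N$ lies in the FC-hypercenter of $G$, then $h(\phi)=h(\phi_N)+h(\phi_{G/N})$ for every endomorphism $\phi$ of $G$ with $\phi(N)\subseteq N$.
\end{enumerate}
\end{theorem}

Item (a) contains the algebraic Addition Theorems of \cite{DFG,DFGS,DGV}, and its proof does not use them. Items (b) and (c) apply to every invariant normal subgroup of an FC-hypercentral group. This class includes all FC-groups, hypercentral groups and virtually nilpotent groups. So (c) contains the results of \cite{Sh} quoted above and the FC case of \cite{GBSa}.

Say that a variety of groups \emph{satisfies the Addition Theorem} if \eqref{AT} holds for all actions of cancellative right amenable monoids on its members, and all invariant normal subgroups. In \S\ref{s:var} we find the exact range of validity among solvable varieties.

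\begin{theorem}\label{var}
A variety containing a non-nilpotent solvable group does not satisfy the Addition Theorem. Consequently, a solvable variety satisfies the Addition Theorem if and only if it is nilpotent.
\end{theorem}

In \S\ref{s:lf} we disprove the conjecture on locally finite groups.

\begin{theorem}\label{lf}
\begin{enumerate}[(a)]
\item The variety generated by any finite non-nilpotent group contains a countable locally finite metabelian group $G$ with the following property. There are automorphisms $\phi,\psi$ of $G$ of finite entropy, and a normal subgroup $N$ invariant under both, such that
$$h(\phi)>h(\phi_N)+h(\phi_{G/N})\qquad\text{and}\qquad h(\psi)<h(\psi_N)+h(\psi_{G/N}).$$
\item For every prime $p$ there are a locally finite $p$-group $G$, an automorphism $\phi$ of $G$ and an invariant normal subgroup $N$ with $h(\phi_N)=0$, $h(\phi_{G/N})=\log p$ and $h(\phi)=\infty$.
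\item Formula \eqref{AT} fails for an action of $\N^2$ on a direct sum of finite metabelian groups.
\end{enumerate}
\end{theorem}

Thus the Addition Theorem holds for all endomorphisms of groups in the variety generated by a finite group $\Gamma$ if and only if $\Gamma$ is nilpotent. By item (b), Theorem~\ref{main}(c) does not extend to locally nilpotent groups. By item (c), surjectivity cannot be dropped from Theorem~\ref{main}(b), even for torsion FC-groups. The questions that we leave open are in \S\ref{s:final}.

\subsubsection*{Notation and terminology}

We write $\Pf(X)$ for the family of non-empty finite subsets of $X$. For a group $G$, let $\Pf^0(G)=\{X\in\Pf(G):1\in X\}$. For $X\in\Pf(G)$ and a normal subgroup $N$, let $\ell(X)=\log|X|$ and $\ell(X,N)=\log|XN/N|$. Conjugation $x\mapsto gxg^{-1}$ is denoted by $\iota_g$.

Throughout, $S$ is a cancellative right amenable monoid and $(F_i)_{i\in I}$ is a right F\o lner net of $S$, so $|F_is\setminus F_i|/|F_i|\to0$ for all $s\in S$. We assume that $1\in F_i$. This is harmless, since $|F_i|\to\infty$ when $S$ is infinite, and we may take $F_i=S$ otherwise. Any finitely many elements of $S$ have a common left multiple (see \cite[\S2.2]{DFG}). Actions are left monoid actions by endomorphisms.

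The \emph{FC-center} of $G$ is the subgroup of elements with finitely many conjugates. The \emph{upper FC-series} is defined as follows: $G_0=1$, the group $G_{\lambda+1}/G_\lambda$ is the FC-center of $G/G_\lambda$, and unions are taken at limit ordinals. Its union is the \emph{FC-hypercenter}, and $G$ is \emph{FC-hypercentral} if this union is $G$.

\section{Algebraic entropy for actions on arbitrary groups}\label{s:ent}

\subsection{Definitions}

Let $S\overset{\alpha}{\curvearrowright}G$ be an action and $X\in\Pf^0(G)$. For a word $w=(s_1,\dots,s_n)$ in $S$, put
$$T_w(X)=\alpha(s_1)(X)\,\alpha(s_2)(X)\cdots\alpha(s_n)(X),$$
with $T_w(X)=\{1\}$ for the empty word. For $s\in S$ and $sw=(ss_1,\dots,ss_n)$ we have $T_{sw}(X)=\alpha(s)(T_w(X))$. Since $1\in X$, deleting letters from $w$ can only shrink $T_w(X)$. For $F\in\Pf(S)$, let
$$f_X(F)=\min\{\ell(T_w(X)): w\text{ is an enumeration of }F\}.$$

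Concatenating enumerations and deleting repeated letters gives $f_X(F\cup F')\le f_X(F)+f_X(F')$. Also $f_X(sF)\le f_X(F)$ and $f_X(\{s\})\le\ell(X)$. By the Ornstein--Weiss Lemma for semigroups \cite[Theorem 1.1]{CCK}, applied to $S^{op}$, these three properties imply that the following limit exists and is the same for all right F\o lner nets.

\begin{definition}
The \emph{algebraic entropy} of $\alpha$ is
$$\halg(\alpha)=\sup_{X\in\Pf^0(G)}H_{alg}(\alpha,X),\qquad\text{where}\quad H_{alg}(\alpha,X)=\lim_{i\in I}\frac{f_X(F_i)}{|F_i|}.$$
\end{definition}

For an endomorphism $\phi$ of $G$ and $X\in\Pf(G)$, the classical definition \cite{DGBs} reads
$$T_n(\phi,X)=X\phi(X)\cdots\phi^{n-1}(X),\qquad H(\phi,X)=\lim_{n\to\infty}\frac{\ell(T_n(\phi,X))}{n},\qquad h(\phi)=\sup_XH(\phi,X).$$
The supremum may be restricted to $\Pf^0(G)$. If $\alpha_\phi$ is the $\N$-action generated by $\phi$, then $\halg(\alpha_\phi)\le h(\phi)$. Corollary~\ref{compare} gives sufficient conditions for equality. We treat the two entropies together, as follows.

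\begin{convention}\label{conv}
In the \emph{free case}, $S$ is arbitrary, all enumerations are admissible, and $s\preceq s'$ holds for all $s,s'\in S$. In the \emph{linear case}, $S=\N$, $\alpha=\alpha_\phi$, the F\o lner sets are the intervals $[0,n-1]$, only increasing enumerations are admissible, and $s\preceq s'$ means $s\le s'$.

In either case $f_X(F)$ denotes the minimum over admissible enumerations, and $H(X)$ and $h(G)$ denote the resulting entropies. So $h(G)=\halg(\alpha)$ in the free case, and $h(G)=h(\phi)$ in the linear case. We write $h(L)$ and $h(L/N)$ for the entropies of the actions induced on invariant subgroups and their quotients. Finally, $H(X;N)$ is the entropy of $\alpha_{G/N}$ with respect to the image of $X$.
\end{convention}

\subsection{Basic properties}

Let $\ker_\infty\alpha=\{g\in G:\alpha(s)(g)=1\text{ for some }s\in S\}$. Common left multiples show that this is an invariant normal subgroup, and that each of its finite subsets is killed by a single $\alpha(s)$. The action on $G/\ker_\infty\alpha$ is by injective maps. The following facts are familiar for abelian groups (see \cite{DFG,DGV}).

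\begin{lemma}\label{basic}
The following hold in both cases.
\begin{enumerate}[(a)]
\item Entropy does not increase on passing to an invariant subgroup or to a quotient.
\item If $G$ is the union of a chain of invariant subgroups $L_\lambda$, then $h(G)=\sup_\lambda h(L_\lambda)$.
\item If $N\subseteq\ker_\infty\alpha$ is an invariant normal subgroup, then $h(G)=h(G/N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (a) and (b) are immediate. For (c), we show that $H(X)\le H(X;N)$ for all $X\in\Pf^0(G)$. Given a word $w$, choose $s$ such that $\alpha(s)$ kills the finite set $N\cap T_w(X)^{-1}T_w(X)$. Then
$$\ell(T_{sw}(X))\le\ell(T_w(X),N).$$
In the free case this suffices, because $(s_iF_i)_{i\in I}$ is a right F\o lner net for every choice of $s_i\in S$. In the linear case take $w=(0,\dots,n-1)$. Then $T_{s+kn}(\phi,X)=T_s(\phi,X)\prod_{j<k}\phi^{jn}(T_{sw}(X))$, so $H(X)\le\ell(T_w(X),N)/n$. Now let $n\to\infty$.
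\end{proof}

\begin{lemma}\label{single}
Let $\phi$ be an endomorphism of $G$.
\begin{enumerate}[(a)]
\item $h(\iota_g\circ\phi)=h(\phi)$ for every $g\in G$.
\item If $\phi$ is injective, then $h(\phi)\ge\log[G:\phi(G)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $T_n(\iota_g\circ\phi,X)\,g\phi(g)\cdots\phi^{n-1}(g)=T_n(\phi,Xg)$.

(b) Let the elements of $X\in\Pf(G)$ lie in distinct left cosets of $\phi(G)$. A product $x_0\phi(x_1)\cdots\phi^{n-1}(x_{n-1})$ with $x_j\in X$ determines $x_0$, and then inductively every $x_j$. Hence $H(\phi,X)=\ell(X)$.
\end{proof}

\section{Addition Theorem}\label{s:AT}

As in \cite{DFG}, the upper bound rests on quasi-tilings. Splitting each tile into coset representatives and a finite correction is the device used for central subgroups and $S=\N$ in \cite{Sh}.

\subsection{The Filling Theorem}

We need the following form of the Filling Theorem \cite[Theorem 3.8 and Lemma 3.2]{CCK}; see also \cite[\S6.2]{DFG}.

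\begin{theorem}\label{fill}
Let $0<\delta\le1/2$ and $i_0\in I$. There are sets $E_1,\dots,E_k$ among the $F_i$ with $i\ge i_0$ such that the following holds for all sufficiently large $i$. There are finite, possibly empty, sets $P_1,\dots,P_k\subseteq S$ for which the $P_jE_j$ are pairwise disjoint subsets of $F_i$, and
$$|P_jE_j|\ge(1-\delta)|P_j||E_j|,\qquad \Bigl|F_i\setminus\bigcup\nolimits_jP_jE_j\Bigr|\le\delta|F_i|.$$
\end{theorem}

In the linear case we use instead the obvious tiling of $[0,n-1]$ by consecutive translates of one long interval $E_1=[0,L-1]$, with the remainder at the end.

\begin{lemma}\label{tile}
Let $N$ be an invariant normal subgroup of $G$, $X\in\Pf^0(G)$ and $\eps>0$. There is $Y_0\in\Pf^0(N)$ such that every sufficiently far $F_i$ has an admissible enumeration $w$ with
\begin{gather}
T_w(X)\subseteq\alpha(p_1)(R_1Y_0)\cdots\alpha(p_m)(R_mY_0)\,T_v(X),\label{t1}\\
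\ell(R_1)+\dots+\ell(R_m)+\ell(T_v(X))\le(H(X;N)+\eps)|F_i|.\label{t2}
\end{gather}
Here $R_1,\dots,R_m\in\Pf(G)$, the elements $p_1\preceq\dots\preceq p_m$ of $F_i$ are distinct, and $v$ is a word whose letters are all $\succeq p_m$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Take the tiles $E_j$ so far in the net that each has an admissible enumeration $w_j$ with $\ell(T_{w_j}(X),N)\le(H(X;N)+\delta)|E_j|$. Let $R'_j$ be a set of representatives of $T_{w_j}(X)$ modulo $N$. Choose $Y_0\in\Pf^0(N)$ with $T_{w_j}(X)\subseteq R'_jY_0$ for all $j$.

Since $1\in E_j$, the sets $P_j$ are pairwise disjoint subsets of $F_i$. List their union as $p_1\preceq\dots\preceq p_m$. Concatenate in this order the words $pw_j$, where $p\in P_j$, and append an admissible enumeration $v$ of the uncovered part of $F_i$. Deleting repeated letters gives an admissible enumeration $w$ of $F_i$. It satisfies \eqref{t1}, with $R_l=R'_j$ for $p_l\in P_j$.

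As $\sum_j|P_j||E_j|\le|F_i|/(1-\delta)$, the left side of \eqref{t2} is at most
$$\Bigl(\frac{H(X;N)+\delta}{1-\delta}+\delta\,\ell(X)\Bigr)|F_i|.$$
This gives \eqref{t2} when $\delta$ is small enough.
\end{proof}

\begin{corollary}\label{usc}
If $N$ is the union of a chain of invariant normal subgroups $N_\lambda$ of $G$, then $H(X;N)=\inf_\lambda H(X;N_\lambda)$.
\end{corollary}
\begin{proof}
The inequality $\le$ is clear. If $Y_0\subseteq N_\lambda$, then reducing \eqref{t1} modulo $N_\lambda$ gives $H(X;N_\lambda)\le H(X;N)+\eps$.
\end{proof}

\subsection{Movable subgroups}

\begin{definition}
A set $Y\in\Pf^0(G)$ is \emph{movable} if $\alpha(s)(Y)$ is normalized by $\alpha(s')(G)$ whenever $s\preceq s'$. An invariant normal subgroup $N$ is \emph{movable in $G$} if every finite subset of $N$ lies in a movable subset of $N$.
\end{definition}

If $Y$ is movable and $s\preceq s'$, then $\alpha(s)(Y)$ commutes, as a set, with every subset of $\alpha(s')(G)$. In particular the sets $\alpha(s)(Y)$ commute pairwise. So $T_w(Y)$ is the same for all enumerations $w$ of a set $F$; we denote it by $T_F(Y)$.

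\begin{proposition}\label{step}
Let $N$ be movable in $G$. Then:
\begin{enumerate}[(a)]
\item $h(L)\ge h(N)+h(L/N)$ for every invariant subgroup $L\supseteq N$;
\item $H(X)\le h(N)+H(X;N)$ for every $X\in\Pf^0(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $X\in\Pf^0(L)$, let $Y\subseteq N$ be movable, and let $w$ be an admissible enumeration of $F$. Moving the factors $\alpha(s)(Y)$ to the right gives $T_w(XY)=T_w(X)T_F(Y)$. Each coset of $N$ that meets $T_w(X)$ therefore contains at least $|T_F(Y)|$ elements of $T_w(XY)$. Hence
$$\ell(T_w(XY))\ge\ell(T_w(X),N)+f_Y(F).$$
Minimizing over $w$ and passing to the limit gives $H(XY)\ge H(X;N)+H(Y)$. Now take suprema over $X$ and $Y$.

(b) Apply Lemma~\ref{tile}, and choose a movable $Y$ with $Y_0\subseteq Y\subseteq N$. In \eqref{t1}, replace $Y_0$ by $Y$ and move the factors $\alpha(p_l)(Y)$ to the right. Since the $p_l$ are distinct elements of $F_i$, we get
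$$T_w(X)\subseteq\alpha(p_1)(R_1)\cdots\alpha(p_m)(R_m)\,T_v(X)\,T_{F_i}(Y).$$
By \eqref{t2}, $H(X)\le H(X;N)+\eps+H(Y)\le H(X;N)+\eps+h(N)$.
\end{proof}

\begin{theorem}\label{series}
Let $(N_\lambda)_{\lambda\le\kappa}$ be an ascending series of invariant normal subgroups of $G$, with $N_0=1$ and with unions at limit ordinals. If $N_{\lambda+1}/N_\lambda$ is movable in $G/N_\lambda$ for all $\lambda<\kappa$, then
$$h(G)=h(N_\kappa)+h(G/N_\kappa).$$
\end{theorem}
\begin{proof}
We prove by transfinite induction that both conclusions of Proposition~\ref{step} hold for $N=N_\lambda$. Together they give
\begin{equation}\label{ind}
h(L)=h(N_\lambda)+h(L/N_\lambda)\quad\text{for every invariant subgroup }L\supseteq N_\lambda.
\end{equation}
The case $\lambda=0$ is trivial. Suppose that they hold for $\lambda$. Proposition~\ref{step}, applied in $G/N_\lambda$, gives for $L\supseteq N_{\lambda+1}$ and $X\in\Pf^0(G)$
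\begin{align*}
h(L)&\ge h(N_\lambda)+h(N_{\lambda+1}/N_\lambda)+h(L/N_{\lambda+1}),\\
H(X)&\le h(N_\lambda)+h(N_{\lambda+1}/N_\lambda)+H(X;N_{\lambda+1}).
\end{align*}
By \eqref{ind} with $L=N_{\lambda+1}$, the first two terms on each right side add up to $h(N_{\lambda+1})$.

Now let $\lambda$ be a limit ordinal. For all $\mu<\lambda$ and $L\supseteq N_\lambda$, the inductive hypothesis and Lemma~\ref{basic}(a) give
$$h(L)\ge h(N_\mu)+h(L/N_\lambda)\qquad\text{and}\qquad H(X)\le h(N_\lambda)+H(X;N_\mu).$$
We conclude by Lemma~\ref{basic}(b) and Corollary~\ref{usc}.
\end{proof}

\subsection{Proof of the Addition Theorem}

\begin{lemma}\label{FC}
If an endomorphism $\phi$ of $G$ has image of finite index, then every term $G_\lambda$ of the upper FC-series is $\phi$-invariant.
\end{lemma}
\begin{proof}
If the centralizer $C$ of $g$ has finite index, then $\phi(C)$ has finite index and centralizes $\phi(g)$. So $G_1$ is invariant. The hypothesis passes to the induced endomorphisms of quotients, and transfinite induction applies.
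\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z=\ker_\infty\alpha$. By Lemma~\ref{basic}(c),
$$h(G)=h(G/Z),\qquad h(N)=h(NZ/Z),\qquad h(G/N)=h(G/NZ).$$
The hypotheses pass to $G/Z$ and $NZ/Z$. So we may assume that every $\alpha(s)$ is injective. In each case we construct a series as in Theorem~\ref{series} that ends at $N$.

\smallskip
(a) By Fitting's theorem, $G$ has a largest nilpotent normal subgroup $M$, and $M$ has finite index. For $s\in S$, the subgroup $\alpha(s)^{-1}(M)$ is nilpotent and normal, of index at most $[G:M]$. So it equals $M$. Hence $M$ is invariant and $\alpha(s)$ induces a bijection of $G/M$. In particular $G=\alpha(s)(G)M$.

Let $M_j=N\cap\gamma_j(M)$, where $\gamma_j(M)$ is the lower central series. These are invariant normal subgroups of $G$, and they are trivial for large $j$. The factor $M_j/M_{j+1}$ is centralized by $M$. So each of its finite subsets lies in a finite subset $Y\ni1$ of this factor that is normal in $G/M_{j+1}$. The set $\alpha(s)(Y)$ is normalized by $\alpha(s)(G)$ and by $M$, hence by $G$. Thus $M_j/M_{j+1}$ is movable.

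The remaining factor $N/M_1$ is finite, and each $\alpha(s)$ maps it bijectively onto itself. So it is movable too.

\smallskip
(b) By Lemma~\ref{FC}, the subgroups $N_\lambda=N\cap G_\lambda$ are invariant, and $N_\lambda=N$ for large $\lambda$. The conjugates of an element of $N_{\lambda+1}$ lie in $N$ and in finitely many cosets of $G_\lambda$. Hence they lie in finitely many cosets of $N_\lambda$. So every finite subset of $N_{\lambda+1}/N_\lambda$ lies in a finite subset $Y\ni1$ of this factor that is normal in $G/N_\lambda$. Since every $\alpha(s)$ is surjective, $Y$ is movable.

\smallskip
(c) We are in the linear case. By Lemma~\ref{basic}(a) we may assume that $h(N)$ and $h(G/N)$ are finite. Let $N'=\bigcup_n\phi^{-n}(N)$. The map $\phi^n$ embeds $\phi^{-n}(N)$ equivariantly in $N$, so $h(N')=h(N)$ by Lemma~\ref{basic}(a,b). Moreover, $\phi$ induces an injective endomorphism of $G/N'$. By Lemma~\ref{single}(b),
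$$[G:\phi(G)]\le[G:N'\phi(G)]\,[N':\phi(N')]\le e^{h(G/N')+h(N')}<\infty.$$
Therefore Lemma~\ref{FC} applies, and we take the series used in (b). In the linear case every finite normal subset $Y\ni1$ is movable, because $\phi^s(Y)$ is normalized by $\phi^s(G)\supseteq\phi^{s'}(G)$ for $s\le s'$.
\end{proof}

\begin{corollary}\label{compare}
Let $\phi$ be an endomorphism of $G$. If $G$ is virtually nilpotent, or if $G$ is FC-hypercentral and $\phi$ is surjective, then $\halg(\alpha_\phi)=h(\phi)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{basic}(c) we may assume that $\phi$ is injective. The proofs of (a) and (b), with $N=G$, give a series whose factors are movable in the free case, and so also in the linear case. The two entropies agree on each factor, since $T_w(Y)$ does not depend on the enumeration for movable $Y$. Theorem~\ref{series}, Lemma~\ref{basic}(b) and transfinite induction finish the proof.
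\end{proof}

\section{Solvable varieties}\label{s:var}

For primes $p$ and $q$, possibly equal, let $W_{p,q}$ be the restricted wreath product $(\Z/p)\wr(\Z/q)^{(\N)}$.

\subsection{An action on a wreath product}

Let $K=\F_q(t_1,t_2)$, and let $B$ be the group of finitely supported functions $K\to\Z/p$. Then $G=B\rtimes K$, with $K$ acting by translations, is isomorphic to $W_{p,q}$. The abelian group $S=K^*$ acts on $K$ by multiplication. This induces an action $\alpha$ on $G$ by automorphisms. If $B_E$ is the subgroup of functions supported on $E\subseteq K$, then
$$\alpha(s)(B_E)=B_{sE}\qquad\text{and}\qquad kB_Ek^{-1}=B_{k+E}.$$

We bound trajectories in $G$ from below by the range of a transient random walk on $K$. This use of the range is classical for wreath products (see \cite{KV,BE}). Here the estimate must hold for every enumeration, and the next lemma provides that. Let $X_m$ be the $\F_q$-span of the monomials $t_1^it_2^j$ with $0\le i,j\le m$.

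\begin{lemma}\label{expand}
If $s_1,\dots,s_d\in K^*$ are distinct, then $|s_1X_m+\dots+s_dX_m|\ge d\,q^{m\sqrt{\log_q(d+1)}}$.
\end{lemma}
\begin{proof}
After clearing denominators, we may assume that the $s_i$ are polynomials. Let $k$ be the dimension of their span, so that $q^k\ge d+1$. The leading exponents, in the lexicographic order, of the non-zero elements of this span form a set $\Lambda\subseteq\Z^2$ of size $k$. The leading exponents of $\sum_is_iX_m$ include $\Lambda+\{0,\dots,m\}^2$.

The set $\Lambda$ meets at least $\sqrt k$ rows or at least $\sqrt k$ columns, and the sumset has at least $m$ further points on each of them. Hence $\dim\sum_is_iX_m\ge k+m\sqrt k$.
\end{proof}

\begin{proposition}\label{wreath}
We have $\halg(\alpha_B)=\log p$ and $\halg(\alpha_{G/B})\le\log q$, whereas $\halg(\alpha)=\infty$.
\end{proposition}
\begin{proof}
For finite $E\not\subseteq\{0\}$ we have $T_{F_i}(B_E)=B_{F_iE}$ and $|F_iE|/|F_i|\to1$. So $\halg(\alpha_B)=\log p$. The group $G/B\cong K$ is an equivariant quotient of $\F_q^{(K)}$, whose entropy is $\log q$ by the same computation. (In fact $\halg(\alpha_{G/B})=0$ by \cite[\S5.1]{DFG}.)

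Fix a finite non-empty $E\subseteq K$. The series
$$c_m=\sum_{d\ge1}d^{-1}q^{-m\sqrt{\log_q(d+1)}}$$
converges for $m\ge1$, and $c_m\to0$ as $m\to\infty$. Choose $m$ with $|E|^2c_m\le1$, and let $X=X_mB_E\in\Pf^0(G)$.

Let $w=(s_1,\dots,s_n)$ be any word with distinct letters. For $x_1,\dots,x_n\in X_m$, put $k_i=s_1x_1+\dots+s_ix_i$. Then $T_w(X)$ contains the coset $B_Dk_n$, where $D=\bigcup_i(k_i+s_iE)$.

Choose the $x_i$ independently and uniformly at random. For $j<i$, the difference $k_i-k_j$ is uniformly distributed on the subgroup $s_{j+1}X_m+\dots+s_iX_m$. By Lemma~\ref{expand}, the expected value of
$$\sum_{j<i}\bigl|(k_i+s_iE)\cap(k_j+s_jE)\bigr|$$
is at most $n|E|^2c_m\le n$. So $|D|\ge n(|E|-1)$ for some choice of the $x_i$. Therefore $H_{alg}(\alpha,X)\ge(|E|-1)\log p$, and $E$ is arbitrary.
\end{proof}

\subsection{Non-nilpotent varieties}

The next lemma belongs to the circle of results in \cite{Gro,KN}, and we claim no novelty for it. We include a proof of the form that we need.

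\begin{lemma}\label{contain}
A variety $\mathfrak V$ containing a non-nilpotent solvable group contains some $W_{p,q}$.
\end{lemma}
\begin{proof}
Choose a non-nilpotent solvable $M_0\in\mathfrak V$ of least derived length. Then $M_0'$ is nilpotent. By P.~Hall's criterion \cite[5.2.10]{Rob}, the metabelian group $M=M_0/M_0''$ is not nilpotent. The group $M'\rtimes M$ embeds in $M\times M$, so its quotient $M'\rtimes(M/M')$ lies in $\mathfrak V$.

Let $Q$ be free abelian on $g_1,g_2,\dots$. Put $R=\Z[Q]$, $R_k=\Z[g_1^{\pm1},\dots,g_k^{\pm1}]$ and $x_i=g_i-1$. Each homomorphism $Q\to M/M'$ makes $M'$ an $R$-module. Let $J$ be the intersection of the annihilators of all these modules. The ideal $J$ is invariant under the endomorphisms of $Q$. Since $M$ is not nilpotent, $x_1\cdots x_k\notin J$ for all $k$.

For an ideal $J'\supseteq J$, consider the semidirect product of $R/J'$ by the image of $Q$ in $(R/J')^*$. It is a section of a Cartesian power of $M'\rtimes(M/M')$, so it lies in $\mathfrak V$. It therefore suffices to find primes $p,q$ such that $J$ maps to zero in $\F_p[Q/Q^q]$.

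\smallskip\noindent{\bf Case 1.} Suppose that $x_1$ is not nilpotent modulo $J$. By the Nullstellensatz, there is a homomorphism from $R_1/(J\cap R_1)$ to a finite field $\F$ that sends $g_1$ to some $\mu\ne1$. Let $p$ be the characteristic of $\F$, and let $\lambda$ be a power of $\mu$ of prime order $q$. By the invariance of $J$, every character $Q\to\langle\lambda\rangle$ induces a ring homomorphism $R\to\F$ that kills $J$. Since $q\neq p$, these characters separate the elements of $\F_p[Q/Q^q]$.

\smallskip\noindent{\bf Case 2.} Suppose that $x_1^n\in J$. Then $(g-1)^n\in J$ for all $g\in Q$, so the augmentation ideal of $R$ is nil modulo $J$. For $f\in R_k$, let $c_k(f)$ be the coefficient of $x_1\cdots x_k$ in the image of $f$ in $\Z[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. Write $c_k(J\cap R_k)=d_k\Z$ with $d_k\ge0$.

Let $\pi_i$ be the endomorphism of $R$ that sends $g_i$ to $1$ and fixes the other generators. The operator $\prod_{i\le k}(1-\pi_i)$ preserves $J$. It sends $f\in R_k$ to $x_1\cdots x_k(c_k(f)+\rho)$, with $\rho$ in the augmentation ideal. Since $1+\rho$ is a unit modulo $J$, we get $d_k\ne1$. Multiplication by $x_{k+1}$ shows that $d_{k+1}\mid d_k$. Also $d_n\mid n!$, because $c_n((g_1\cdots g_n-1)^n)=n!$. Hence some prime $p$ divides all the $d_k$.

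Suppose that some $f\in J\cap R_m$ has non-zero image in $\F_p[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$. After multiplying $f$ by a suitable element, we may assume that this image is $(x_1\cdots x_m)^{p-1}$. Let $k=m(p-1)$. Split $g_1,\dots,g_k$ into $m$ blocks of size $p-1$, and substitute for $g_i$ the product of the $i$-th block. Modulo $(p,x_1^2,\dots,x_k^2)$, the image of $x_i^p$ is zero, and the image of $x_i^{p-1}$ is $(p-1)!$ times the product of the $x_j$ in that block. We obtain $f'\in J\cap R_k$ with $c_k(f')\equiv((p-1)!)^m\not\equiv0\pmod p$, a contradiction. So we can take $q=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
The first assertion follows from Lemma~\ref{contain} and Proposition~\ref{wreath}. In a solvable variety that is not nilpotent, the free group of countable rank is solvable and non-nilpotent. Nilpotent varieties are covered by Theorem~\ref{main}(a).
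\end{proof}

\section{Locally finite groups}\label{s:lf}

\subsection{A metabelian counterexample}\label{s:meta}

Consider a non-nilpotent section of least order of a finite non-nilpotent group. By Schmidt's description of minimal non-nilpotent groups (see \cite[\S9.1]{Rob}), it has the form
$$\Gamma=\F\rtimes C,$$
where $\F$ is the additive group of a finite field, and $C=\langle\lambda\rangle\le\F^*$ has prime order $q$. In particular $q<|\F|$. The smallest example is the symmetric group $S_3$. Our group $G$ will be a Boolean power of $\Gamma$, built from a substitution.

Let $r=4q$. On the alphabet $\{a,b,\circ\}$, consider the substitution of constant length $r$
$$\sigma(a)=a\circ^{q-1}b\,\circ^{r-q-1},\qquad\sigma(b)=a^qb^q\circ^{r-2q},\qquad\sigma(\circ)=\circ^{r}.$$
Let $u_0u_1u_2\ldots$ be its fixed point beginning with $a$, and put $u_k=\circ$ for $k<0$. Let $P=\{k:u_k=a\}$. Then $\{k:u_k=b\}=P+q$, and
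\begin{equation}\label{rec}
P=rP\sqcup\bigsqcup_{j=0}^{q-1}\bigl(r(P+q)+j\bigr).
\end{equation}

For $l\ge1$, let $I_l=\Z\cap[-r^l/2,r^l/2)$. The \emph{atoms of level $l$} are the pairwise disjoint sets
$$r^lP+j\quad\text{and}\quad r^l(P+q)+j\qquad(j\in I_l).$$
By \eqref{rec} and the choice of $r$, each atom of level $l$ is a union of atoms of level $l+1$, and so are its translates by $\pm1$.

Let $X_l\le\Gamma^\Z$ be the finite group of functions that are constant on each atom of level $l$ and trivial outside these atoms. Then $X_l\subseteq X_{l+1}$. Put
$$G=\bigcup_{l\ge1}X_l,\qquad N=G\cap\F^\Z,\qquad\phi(f)(x)=f(x+1).$$
The group $G$ is countable, locally finite and metabelian, and it lies in the variety generated by $\Gamma$. The shift $\phi$ is an automorphism of $G$, and $\phi(X_l)\subseteq X_{l+1}$. Let $g\in X_1$ be the function equal to $\lambda$ on $P$ and to $1$ elsewhere, and put
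$$\psi=\iota_g\circ\phi.$$
Both automorphisms preserve $N$. They induce the same map on the abelian group $G/N$, and $h(\phi)=h(\psi)$ by Lemma~\ref{single}(a).

\begin{lemma}\label{untw}
$h(\phi_N)=\log|\F|$ and $h(\phi_{G/N})=\log q$.
\end{lemma}
\begin{proof}
Let $N_l$ be the $\F$-span of all translates of the indicator function $1_{r^lP}$. By \eqref{rec} the $N_l$ increase, and their union is $N$. The translates are linearly independent, since $r^lP$ has a least element. So $\phi$ acts on $N_l$ as the Bernoulli shift of $\F^{(\Z)}$, which has entropy $\log|\F|$. Now apply Lemma~\ref{basic}(b). The quotient $G/N$ is the same construction with $C\cong\F_q$ in place of $\F$.
\end{proof}

\begin{lemma}\label{tw}
$h(\psi_N)\ge2\log|\F|$.
\end{lemma}
\begin{proof}
For $f\in N$ we have $\psi(f)(x)=\lambda^{1_P(x)}f(x+1)$. Let $\nu(x)=|\{k\in P:k<x\}|$. The $\F$-linear map
$$f\mapsto\sum_x\lambda^{\nu(x)}f(x)t^x\in\F((t))$$
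transforms $\psi$ into multiplication by $t^{-1}$. Let $U$ and $V$ be the images of $1_P$ and $1_{P+q}$. It suffices to show that $U$ and $V$ are linearly independent over $\F[t]$. Indeed, $Y=\F1_P+\F1_{P+q}$ then satisfies $|T_n(\psi,Y)|=|\F|^{2n}$.

The words $\sigma(a)$ and $\sigma(b)$ contain $1$ and $q$ letters $a$, respectively. So $\nu(rk)\equiv\nu(k)\pmod q$, and therefore
$$\begin{pmatrix}U(t)\\V(t)\end{pmatrix}=M(t)\begin{pmatrix}U(t^r)\\V(t^r)\end{pmatrix},\qquad M(t)=\begin{pmatrix}1&\sum_{j<q}\lambda^jt^j\\[2pt]\lambda t^q&t^q\sum_{j<q}t^j\end{pmatrix}.$$
The coefficient of $t^q$ in $\det M(t)$ is $1-\lambda\ne0$.

Suppose that $y_1U+y_2V=0$, where $(y_1,y_2)$ is a non-zero pair of polynomials of least possible degree $d$. Then $d\ge1$, as $U$ and $V$ are non-zero and have disjoint supports. The pair $(y_1,y_2)M(t)$ is non-zero, has degree at most $d+2q-1$, and gives a relation between $U(t^r)$ and $V(t^r)$. Separating the exponents modulo $r$, we obtain a non-zero relation between $U$ and $V$ of degree at most $(d+2q-1)/r<d$. This is a contradiction.
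\end{proof}

\begin{lemma}\label{upper}
$h(\phi)<2\log|\F|+\log q$.
\end{lemma}
\begin{proof}
We bound $H(\phi,X_l)$ uniformly in $l$. Fix $l$, and put $e=r^l$ and $e'=r^{l+1}$. The terms $O(1)$ below may depend on $l$, but not on $n$.

\smallskip\noindent{\bf Step 1: encoding a trajectory.} Let $f=\prod_{i=0}^{n-1}\phi^i(f_i)$ with $f_i\in X_l$, and put $f_i=1$ for all other $i$. For $j\in I_l$, let $f_i^a(j)$ and $f_i^b(j)$ be the values of $f_i$ on the atoms $eP+j$ and $e(P+q)+j$. Define
$$Z_a(m)=\prod_{j\in I_l}f^a_{m+j}(j),\qquad Z_b(m)=\prod_{j\in I_l}f^b_{m+j}(j),\qquad Z_\circ(m)=1.$$
All products are taken in increasing order of the index. In $f(x)=\prod_if_i(x+i)$, write $x+i=ek+j$ with $j\in I_l$, and group the factors according to $k$. This gives
\begin{equation}\label{code}
f(x)=\prod_kZ_{u_k}(ek-x).
\end{equation}

For finitely supported $A,B:\Z\to\Gamma$, define $\Phi_e(A,B)=(A',B')$ by
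$$A'(m)=A(m)B(m+qe),\qquad B'(m)=\prod_{j=0}^{q-1}A(m+je)\prod_{j=q}^{2q-1}B(m+je).$$
Group the factors of \eqref{code} in blocks of length $r$. Since $u=\sigma(u)$, we get the same formula with $e'$ in place of $e$, and $\Phi_e(Z_a,Z_b)$ in place of $(Z_a,Z_b)$. Doing this twice, we see that $f$ is determined by
$$\Phi_{e'}(A,B),\qquad\text{where }(A,B)=\Phi_e(Z_a,Z_b).$$

The functions $A$ and $B$ are supported in a fixed interval $J$ of size $n+O(1)$. Denote projection to $C$ by a bar, and put $c=\bar A\in C^J$. Since $C$ is abelian,
\begin{equation}\label{tie}
\bar B(m)=\prod_{j=0}^{q-1}c(m+je).
\end{equation}
So each $c$ allows at most $|\F|^{2|J|}$ pairs $(A,B)$.

\smallskip\noindent{\bf Step 2: a local redundancy.} Let $\Delta=\{ie'+je:0<i<q,\ 0\le j<q\}$, so that $|\Delta|\le q^2$. Call $m$ \emph{good} if $c$ is trivial on $m+\Delta$. By \eqref{tie}, the elements $A(m+ie')$ and $B(m+ie')$ then lie in $\F$ for $0<i<q$.

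For good $m$ and $v\in\F\le\Gamma$, replace $A(m)$ by $A(m)v$, and $B(m+qe')$ by $v^{-1}B(m+qe')$. Each product defining $\Phi_{e'}(A,B)$ contains both of these entries or neither. The factors between them have the form $A(m+ie')$ or $B(m+ie')$ with $0<i<q$, so they commute with $v$. Hence the replacement changes none of $\Phi_{e'}(A,B)$, $\bar A$ and $\bar B$. For a suitable $v$, it puts $B(m+qe')$ in $C$.

\smallskip\noindent{\bf Step 3: counting.} Choose greedily a set $M\subseteq J$ with $M+qe'\subseteq J$, such that the sets $m+\Delta$ for $m\in M$ are pairwise disjoint subsets of $J$. We can achieve $|M|\ge n/q^4-O(1)$. Let $\gamma(c)$ be the number of good elements of $M$. By Step 2, each $c$ accounts for at most $|\F|^{2|J|-\gamma(c)}$ elements $f$.

For a uniformly random $c\in C^J$, the elements of $M$ are good independently, each with probability at least $q^{-q^2}$. Therefore
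$$|T_n(\phi,X_l)|\le\sum_{c\in C^J}|\F|^{2|J|-\gamma(c)}\le(q|\F|^2)^{|J|}\bigl(1-\tfrac12q^{-q^2}\bigr)^{|M|}.$$
It follows that $H(\phi,X_l)\le\log(q|\F|^2)+q^{-4}\log(1-\frac12q^{-q^2})$ for every $l$. Every finite subset of $G$ lies in some $X_l$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lf}(a)]
Since $q<|\F|$, the three lemmas give
\begin{align*}
h(\phi_N)+h(\phi_{G/N})=\log(q|\F|)&<2\log|\F|\le h(\psi)=h(\phi)\\
&<\log(q|\F|^2)\le h(\psi_N)+h(\psi_{G/N}).\qedhere
\end{align*}
\end{proof}

The second inequality does not depend on our use of the increasing enumeration. Indeed, $\halg(\alpha_\psi)\le h(\psi)$, while the two entropies agree on the abelian groups $N$ and $G/N$. So \eqref{AT} also fails for $\alpha_\psi$.

\subsection{A locally finite $p$-group}

\begin{proof}[Proof of Theorem~\ref{lf}(b)]
Let $V$ be the $\F_p$-space with basis $e_{k,i}$, where $k\ge1$ and $i\in\Z/2k$. We call $k$ the \emph{level} of $e_{k,i}$. Define operators $\tau$ and $\xi$ by
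$$\tau(e_{k,i})=e_{k,i+1},\qquad\xi(e_{k,k})=e_{k+1,0},$$
with $\xi$ vanishing on the other basis vectors. For $j\in\Z$ let $\xi_j=\tau^j\xi\tau^{-j}$, so that $\xi_j(e_{k,k+j})=e_{k+1,j}$.

Let $\mathcal J$ be the space of operators that map each level into the sum of the higher levels, and kill all but finitely many basis vectors. Let $\mathcal A$ be the span of $\mathcal J$ and the $\xi_j$. The product $\xi_i\xi_j$ can be non-zero on level $k$ only if $j-i\equiv k+1\pmod{2k+2}$, which forces $k<|i-j|$. Hence $\mathcal A^2\subseteq\mathcal J$.

Take finitely many elements of $\mathcal A$. All products of two of them kill the levels above some $k_0$. Since they raise the level, all products of $k_0+2$ of them vanish. So $1+\mathcal A$ is a locally finite $p$-group. The $\xi_j$ are linearly independent modulo $\mathcal J$, as one sees on high levels. Thus $(1+\mathcal A)/(1+\mathcal J)\cong\F_p^{(\Z)}$.

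Let $G=V^{(\N)}\rtimes(1+\mathcal A)$ and $N=V^{(\N)}\rtimes(1+\mathcal J)$. Let $\phi$ act as $\tau$ on each copy of $V$, and as conjugation by $\tau$ on $1+\mathcal A$. Then $G$ is a locally finite $p$-group, and $\phi_{G/N}$ is a Bernoulli shift of entropy $\log p$. Each element of $N$ involves finitely many levels, so it has a finite $\phi$-orbit. Every finite subset of $N$ therefore lies in a finite invariant subgroup, and $h(\phi_N)=0$.

The automorphism $\psi=\iota_{1+\xi}\circ\phi$ acts on $V$ as $(1+\xi)\tau$. This is the adjacency operator of the directed graph with edges $e_{k,i}\to e_{k,i+1}$ and $e_{k,k-1}\to e_{k+1,0}$. For every $k$ there is a unique shortest path from $e_{1,0}$ to $e_{k,0}$. So $e_{k,0}$ occurs with coefficient $1$ in some $\psi^n(e_{1,0})$. The vectors $\psi^n(e_{1,0})$, $n\in\N$, thus span an infinite-dimensional space, and hence are linearly independent.

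Using $m$ copies of $V$, we get $h(\psi)\ge m\log p$ for all $m$. By Lemma~\ref{single}(a), $h(\phi)=\infty$.
\end{proof}

\subsection{An action of $\N^2$ on an FC-group}

\begin{proof}[Proof of Theorem~\ref{lf}(c)]
Take $G$, $N$, $X_l$ and $\psi$ from \S\ref{s:meta}, and note that $\psi(X_l)\subseteq X_{l+1}$. Let
$$\tilde G=\bigoplus_{l\ge1}X_l\qquad\text{and}\qquad\tilde N=\bigoplus_{l\ge1}(X_l\cap N).$$
Let $\alpha(i,j)$ send an element $x$ of the $l$-th summand to $\psi^i(x)$ in the $(l+i+j)$-th summand. This defines an action of $\N^2$ that preserves $\tilde N$. We use the F\o lner sets
$$F_n=\{(i,d-i):0\le i<n,\ n\le d<2n\},$$
which have size $n^2$.

Let $X=X_1\oplus\dots\oplus X_L$, and let $w$ enumerate $F_n$ with $i$ non-decreasing. The set $T_w(X)$ involves at most $n+L$ summands. Its projection to each of them lies in $T_n(\psi,X_L)$, because $X_L$ is a subgroup containing $X_1,\dots,X_L$. Hence $\halg(\alpha)\le h(\psi)$.

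If $Y\in\Pf^0(X_l\cap N)$ is placed in the $l$-th summand, then its trajectory over $F_n$ has $|T_n(\psi,Y)|^n$ elements, for every enumeration. So $\halg(\alpha_{\tilde N})\ge h(\psi_N)$. In the same way, $\halg(\alpha_{\tilde G/\tilde N})\ge h(\psi_{G/N})$. By Theorem~\ref{lf}(a),
$$\halg(\alpha)<\halg(\alpha_{\tilde N})+\halg(\alpha_{\tilde G/\tilde N}).\qedhere$$
\end{proof}

\section{Final comments and open questions}\label{s:final}

Theorems~\ref{main} and~\ref{var} decide every variety except the non-nilpotent ones in which all solvable groups are nilpotent. Our methods do not reach these.

\begin{question}
Is every variety that satisfies the Addition Theorem nilpotent? Is this true at least for locally finite varieties?
\end{question}

The action on $W_{p,p}$ in Proposition~\ref{wreath} is by a group that is not finitely generated, and the $p$-group in Theorem~\ref{lf}(b) is not metabelian. For single endomorphisms we therefore do not know the answer to the following.

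\begin{question}
Does the Addition Theorem hold for the classical entropy of endomorphisms of metabelian $p$-groups?
\end{question}

Finally, we have compared the two entropies of an endomorphism only under the hypotheses of Corollary~\ref{compare}.

\begin{question}
For which groups $G$ is $\halg(\alpha_\phi)=h(\phi)$ for every endomorphism $\phi$ of $G$?
\end{question}

\end{document}
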